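# Size dependence of the energy in spin glasses: the dip of the correction exponent and the role of boundary twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two results on the finite-size correction to the energy of spin glasses. In the Sherrington-Kirkpatrick model, the effective correction exponent $x$ has a scaling limit near $T_c$. On cooling it crosses $2/3$ at $T_c$ and reaches a minimum, strictly below $2/3$, at a distance of order $N^{-1/3}$ below $T_c$. In the Villain gauge glass in any dimension, the best-twist defect energy is bounded by the random-twist energy up to a logarithm. The ordering $\theta_{\rm BT}>\theta_{\rm RT}$ found in simulations therefore cannot persist to large sizes, and after averaging over the twist angle the two exponents are equal.

---

The mean energy of a spin glass shows little sign of the transition, but its approach to the thermodynamic limit does. Katzgraber and Campbell [1] fitted the energy per spin to

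$$e(L)=e_\infty+aL^{-x}, \tag{1}$$

with the number of spins $N$ replacing $L$ in the Sherrington-Kirkpatrick (SK) model. In every system with $T_c>0$ they found a minimum of $x(T)$ at a temperature $T_{\min}$ at or a little below $T_c$. They asked for a rigorous relation between $T_{\min}$ and $T_c$. They also compared $\theta_E=d-x$ at $T=0$ with the domain-wall stiffness exponent, following Ref. [2].

For the SK model, the value $x(T_c)=2/3$ was predicted in Ref. [3] and proved by Du and Huang [4], who compare the Ising model with the spherical one. Cheng, Liu, Shao and Xu [5] extended that comparison to the critical window in their study of free-energy fluctuations. Rates for the free energy at fixed $T<T_c$ are given in Ref. [6]. On numerical grounds, Billoire [7] attributed the dip to the proximity of $T_c$ and to slowly decaying corrections. Here we find the scaling function of the mean energy, prove that the dip exists, and locate it. This answers the question of Ref. [1] for the SK model near and above $T_c$.

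In the gauge glass there are two competing stiffness exponents. Akino and Kosterlitz [8] measured the energy cost of a twist by $\pi$, starting either from the best twist (BT) of each sample or from a random twist (RT). In three dimensions they obtained $\theta_{\rm BT}\approx0.31$ and $\theta_{\rm RT}\approx0.05$. Reference [1] found $\theta_E\approx0.01$ and suggested that the size correction realizes an exponent $\theta_{\rm RT}$ distinct from $\theta_{\rm BT}$. For the model and the observables of Ref. [8], we prove that $\theta_{\rm BT}\le\theta_{\rm RT}$.

The SK Hamiltonian is

$$\mathcal H=-N^{-1/2}\sum_{i<j}J_{ij}S_iS_j ,\qquad S_i=\pm1, \tag{2}$$

with independent standard Gaussian $J_{ij}$, so that $T_c=1$. We write $\beta=1/T$, $\langle\cdot\rangle$ for the thermal average, $\mathbb E$ for the disorder average, and $e_N=\mathbb E\langle\mathcal H\rangle/N$. As in Ref. [1], $e_\infty$ is an input of the fit. The exponent fitted through the sizes $N$ and $2N$ is then

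$$x_N(T)=\log_2\frac{e_N(T)-e_\infty(T)}{e_{2N}(T)-e_\infty(T)} . \tag{3}$$

The Villain gauge glass, which is the model simulated in Ref. [8], has the Hamiltonian

$$\mathcal H=\tfrac12\sum_{\langle ij\rangle}(\phi_i-\phi_j-A_{ij}-2\pi n_{ij})^2 \tag{4}$$

on a periodic hypercubic lattice of side $L$ in $d$ dimensions. The angles $\phi_i$ and the integers $n_{ij}$ are thermal variables. The $A_{ij}$ are quenched, independent and uniform on $[0,2\pi)$.

We treat the SK model first and then the gauge glass. Near $T_c$ we put

$$\beta=1+bN^{-1/3}.$$

Let $\chi_1>\chi_2>\cdots$ be the Airy$_1$ point process, which describes the upper spectral edge of the Gaussian orthogonal ensemble (GOE). Set $z=\chi_1+1$ and $\kappa_j=z-\chi_j$, and define

$$\Xi=\lim_{y\to\infty}\Big\{\sum_j\Big[\frac1{\kappa_j}-\frac1{iy-\chi_j}\Big]-\sqrt{iy}\Big\}. \tag{5}$$

The limit exists in probability, as shown below; a closely related variable was introduced in Ref. [9]. Given the $\chi_j$, let $\rho$ be the density of $\Xi+\sum_j(g_j^2-1)/\kappa_j$, where the $g_j$ are independent standard Gaussians. Finally let

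$$\zeta(b)=z+2\frac{\rho'(b)}{\rho(b)},\qquad \Phi(b)=\tfrac12\big[\min(b,0)^2-\mathbb E\zeta(b)\big]. \tag{6}$$

**Theorem 1.**

(i) Uniformly for bounded $b$, we have $N^{2/3}(e_N-e_\infty)\to\Phi(b)$. The function $\Phi$ is continuous. It is positive and strictly increasing on $(-\infty,\epsilon]$ for some $\epsilon>0$, and it tends to $-\frac12\mathbb E\chi_1\approx0.603$ as $b\to\infty$.

(ii) Wherever $\Phi(b)$ and $\Phi(2^{1/3}b)$ are positive,

$$x_N\to X(b)=\frac23+\log_2\frac{\Phi(b)}{\Phi(2^{1/3}b)} . \tag{7}$$

We have $X>2/3$ for all $b<0$ and $X<2/3$ for small $b>0$. The highest temperature at which $x_N=2/3$ is $T_c+o(N^{-1/3})$.

(iii) There are constants $0<b_-\le b_+<B$ and $x_{\min}<2/3$ with the following property. For large $N$, the exponent $x_N$ is defined and attains its minimum on the range $0<\beta\le1+BN^{-1/3}$. This minimum tends to $x_{\min}$, and every minimizer satisfies

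$$b_--o(1)\le N^{1/3}(T_c-T_{\min})\le b_++o(1). \tag{8}$$

To prove this, complete the couplings to a GOE matrix $W$, with $W_{ij}=J_{ij}/\sqrt N$ and independent diagonal entries of variance $2/N$. Let $V(S)=\frac12S^{\mathsf T}WS$, which differs from $-\mathcal H$ by a centered constant. Define $Z_N(\beta)=2^{-N}\sum_Se^{\beta V(S)}$ and

$$G_N(b)=\ln\frac{Z_N(\beta)}{Z_N(1)}-\frac{N(\beta^2-1)}4,\qquad U_N(b)=-G_N'(b)=N^{-1/3}\Big(\frac{N\beta}2-\langle V\rangle\Big).$$

Let $R$ be the overlap of two replicas. Gaussian integration by parts gives

$$q_N(b):=\mathbb EU_N(b)=N^{2/3}\Big(e_N+\frac\beta2\Big)=\frac\beta2N^{2/3}\,\mathbb E\langle R^2\rangle>0 . \tag{9}$$

The source of the dip is the following inequality. Its proof combines Nishimori's gauge transformation with log-concavity. That combination has been used recently in Ref. [10], which already implies $q_N'\ge0$.

**Lemma 1.** $q_N'(b)\ge\operatorname{Var}U_N(b)$.

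*Proof.* Draw $S$ from the Gibbs measure and replace $W_{ij}$ by $S_iW_{ij}S_j$. The new matrix has density $e^{\beta V(\mathbf 1)}/Z_N$ with respect to the GOE, where $\mathbf 1=(1,\dots,1)$. The original $V(S)$ becomes $V(\mathbf 1)$.

This density is log-concave, because $\ln Z_N$ is convex in $W$. By the Brascamp-Lieb inequality [11], the variance of the linear function $V(\mathbf 1)$ is at most its Gaussian value $N/2$. Thus

$$\mathbb E\big(\langle V^2\rangle-\langle V\rangle^2\big)+\operatorname{Var}\langle V\rangle\le N/2 .$$

Since $q_N'=N^{-2/3}[N/2-\mathbb E(\langle V^2\rangle-\langle V\rangle^2)]$, the claim follows. ∎

We use two facts about the eigenvalues $\lambda_1>\lambda_2>\cdots$ of $W$.

First, any finite number of the $\chi_j^N=N^{2/3}(\lambda_j-2)$ converge jointly in law to the $\chi_j$, and $-\chi_j\sim(3\pi j/2)^{2/3}$ almost surely. The points $\chi_1$ and $\chi_2$ have Tracy-Widom laws, of orthogonal and symplectic type respectively. They therefore have all moments and are unbounded above, and $\mathbb E\chi_1\approx-1.2065$ [4, 12].

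Second, let $\Xi_N(w)=\sum_j(w-\chi_j^N)^{-1}-N^{1/3}$. The local law of Ref. [13], at the spectral parameter $2+iyN^{-2/3}$, states that

$$\mathbb E|\Xi_N(iy)-\xi_N(y)|^2\le C/y^2,\qquad 1\le y\le\eta_0N^{2/3}, \tag{10}$$

for constants $C,\eta_0>0$. Here $\xi_N(y)$ is the corresponding expression for the semicircle law. It satisfies $|\xi_N(y)|\le C\sqrt y$ and tends to $-\sqrt{iy}$.

Put $z_N=\chi_1^N+1$ and $\kappa_j^N=z_N-\chi_j^N\ge1$. The number of $j$ with $|\chi^N_j|\le y$ is at most $2y|\operatorname{Im}\Xi_N(iy)|$. Apply (10) at $y=1,2,4,\dots$, where the errors are square summable, and use the trivial count $N$ for larger $y$. This gives a tight sequence of random variables $M_N$ such that

$$\kappa_j^N\ge(j/M_N)^{2/3}\quad\text{for all }j . \tag{11}$$

By (11), the finite-$N$ version of the bracket in (5) converges in law for each fixed $y$, jointly with the points. It differs from $\Xi_N(z_N)$ by $\Xi_N(iy)+\sqrt{iy}$, whose mean square is at most $C/y^2+o(1)$. Hence the limit (5) exists, and $\Xi_N(z_N)\to\Xi$ in law, jointly with the points. Summing with (11) also gives

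$$\Xi_N(z_N+s)\ge\Xi_N(z_N)-\tfrac{3\pi}2M_N\sqrt s,\qquad s\ge0. \tag{12}$$

**Lemma 2.** Almost surely, $\rho$ is positive and continuously differentiable, and

$$\chi_2\le\zeta(b')\le\max\{\chi_1,\zeta(b)\}\quad\text{for }b<b',\qquad \lim_{b\to\infty}\zeta(b)=\chi_1 .$$

*Proof.* The characteristic function of $\rho$ has modulus at most $(1+4t^2/\kappa_5^2)^{-5/4}$. So $\rho$ and $\rho'$ are bounded and continuous.

For $y>0$, the density of $g_1^2/\kappa_1+g_2^2/\kappa_2$ is proportional to

$$\int_0^{2\pi}e^{-y(\kappa_1\cos^2\vartheta+\kappa_2\sin^2\vartheta)/2}\,d\vartheta .$$

Multiplied by $e^{\kappa_2y/2}$, this density is nondecreasing on the real line, and convolution preserves that property. Thus $e^{\kappa_2b/2}\rho(b)$ is nondecreasing. The support of $\rho$ is unbounded below because $\sum_j1/\kappa_j=\infty$. Hence $\rho>0$ everywhere and $\zeta\ge\chi_2$.

For $w>\chi_1$, the function $e^{(z-w)b/2}\rho(b)$ is proportional to the density of a translate of $\sum_j(g_j^2-1)/(w-\chi_j)$. This is a convergent sum of independent shifted gamma variables. Its law is self-decomposable, and so it is unimodal by Yamazato's theorem [14]. The logarithmic derivative of the density is $(\zeta-w)/2$. Therefore $\zeta(b')>w$ implies $\zeta(b)\ge w$ for $b<b'$, which is the upper bound.

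Finally, $e^{\kappa_1b/2}\rho(b)$ is proportional to

$$I(b)=\int_{-\infty}^b(b-y)^{-1/2}\rho_1(y)\,dy,$$

where $\rho_1$ is the density of a translate of $\sum_{j\ge2}(g_j^2-1)/(\chi_1-\chi_j)$. Small exponential tilts of $\rho_1$ are densities of the same type, and so are bounded together with their derivatives. Thus $\rho_1$ and $\rho_1'$ decay exponentially. It follows that $\sqrt b\,I(b)\to1$ and $\sqrt b\,I'(b)\to\int\rho_1'=0$, so $\zeta-\chi_1=2I'/I\to0$. ∎

The next step is the sphere-to-cube comparison of Refs. [4, 5], together with the Gaussian representation of the spherical model used in Ref. [4]. We include a proof of the form that we need.

**Lemma 3.** Let $G(b)=\frac12\int_0^b[\zeta(t)-t^2]\,dt$. If $b_N\to b$ and $b_N'\to b'$, then $(G_N(b_N),G_N(b_N'))\to(G(b),G(b'))$ in law.

*Proof.* By passing to subsequences and using Skorokhod's representation, we may assume that the $\chi_j^N$, $\Xi_N(z_N)$ and $M_N$ converge almost surely. Constants below may depend on these sequences, but not on $N$. We write $b$ for $b_N$.

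Let $Z^s_N(\beta)$ be the average of $e^{\beta V}$ over the sphere of radius $\sqrt N$. By rotation invariance, it is the conditional mean of $Z_N(\beta)$ given the spectrum.

Put $\gamma=2+z_NN^{-2/3}$, and let $v,v'$ be independent centered Gaussian vectors with covariance $(\gamma-W)^{-1}$. Let $\Pi_N$ be the joint density of

$$N^{-2/3}\big(|v|^2-N,\ |v'|^2-N,\ v\cdot v'\big),$$

and let $\rho_N$ be the density of the first coordinate. That coordinate has the law of $\Xi_N(z_N)+\sum_j(g_j^2-1)/\kappa_j^N$.

The Fourier variable of $\Pi_N$ is a symmetric $2\times2$ matrix, with eigenvalues $t_1,t_2$. The characteristic function converges pointwise by (11). Its modulus is at most

$$\prod_{k=1,2}\big[1+4t_k^2/(\kappa_5^N)^2\big]^{-5/4}, \tag{13}$$

whose integral against $|t_1-t_2|\,dt_1dt_2$ is $C(\kappa_5^N)^3$. Hence $\Pi_N$ converges uniformly to a continuous density $\Pi$. In the same way, $\rho_N\to\rho$ uniformly.

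In polar coordinates, $\rho_N(b)$ is proportional to $\beta^{N/2-1}e^{-\gamma N\beta/2}Z_N^s(\beta)$. Expanding $\ln\beta$ to third order gives

$$\ln\frac{Z^s_N(\beta)}{Z^s_N(1)}-\frac{N(\beta^2-1)}4=\ln\frac{\rho_N(b)}{\rho_N(0)}+\frac{z_Nb}2-\frac{b^3}6+o(1).$$

The right side tends to $G(b)$. It remains to show that $Z_N/Z_N^s\to1$ in probability.

We first bound the tail of $\Pi_N(b,b,r)$, which is even in $r$. For $r>0$, tilt the Gaussian law by $e^{-sY/2}$, where $Y=N^{-2/3}(|v-v'|^2/2-N)$. At the point $(b,b,r)$ we have $Y=b-r$. The tilt replaces $\kappa_j^N$ by $\kappa_j^N+s$ for the vector $(v-v')/\sqrt2$ and leaves $v+v'$ unchanged. So (13) holds for the tilted law with $\kappa_5^N+s$ in place of $\kappa_5^N$. Computing the normalization of the tilt, we get

$$\Pi_N(b,b,r)\le C(\kappa_5^N+s)^3\exp\Big[\frac{s(b-r)}2-\frac12\int_0^s\Xi_N(z_N+u)\,du\Big].$$

By (12), the exponent is at most $-sr/2+C(s+s^{3/2})$. Taking $s$ to be a small multiple of $r^2$ yields

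$$\Pi_N(b,b,r)\le Ce^{-c|r|^3},\qquad c>0. \tag{14}$$

For two configurations with overlap $R$, let $f_N(R)$ be the conditional mean of $e^{\beta V(S)+\beta V(S')}/(Z_N^s)^2$ given the spectrum. The conditional second moment of $Z_N/Z_N^s$ is then $\sum_RP_N(R)f_N(R)$, where $P_N$ is the binomial law of the overlap.

Let $p_N(R)\propto(1-R^2)^{(N-3)/2}$ be the overlap density of two uniform points on the sphere. Then $p_Nf_N$ is the overlap density of two replicas of the spherical model. Conditioned on $|v|^2=|v'|^2=N\beta$, the vectors $v/\sqrt\beta$ and $v'/\sqrt\beta$ are such replicas. Moreover, for $|R|\le1/2$, Stirling's formula gives

$$P_N/p_N=(2/N)\,e^{O(NR^4+R^2+1/N)} .$$

With $r=\beta N^{1/3}R$, we obtain

$$P_N(R)f_N(R)=2\beta N^{-2/3}\,\frac{\Pi_N(b,b,r)}{\rho_N(b)^2}\,e^{O(NR^4+R^2+1/N)} .$$

The prefactor $2\beta N^{-2/3}$ is the spacing of the allowed values of $r$. For $|R|\le\delta$ we have $NR^4\le C\delta|r|^3$, which (14) dominates when $\delta$ is small. This part of the sum therefore tends to $\int\Pi(b,b,r)\,dr/\rho(b)^2=1$.

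For the remaining part, use $P_N(R)\le e^{-N(R^2/2+R^4/12)}$. For each fixed $\delta>0$,

$$\mathbb E\Big[(Z_N^s)^2\sum_{|R|>\delta}P_Nf_N\Big]=\sum_{|R|>\delta}P_N(R)\,e^{N\beta^2(1+R^2)/2}\le e^{N/2-N\delta^4/12+o(N)} .$$

With probability tending to one, $Z_N^s\ge Z_N/N\ge e^{N/4-o(N)}$. The first inequality is Markov's. The second follows from convexity in $\beta$ and the high-temperature limit $N^{-1}\ln Z_N\to\beta^2/4$ [15]. So this part of the sum tends to zero in probability for every $\delta$.

Thus $Z_N/Z_N^s$ has conditional mean one and conditional variance tending to zero in probability. ∎

*Proof of Theorem 1.* We first pass from convergence in law to convergence of the mean energy. Lemma 1 and the Cauchy-Schwarz inequality give, for $b<b'$,

$$\operatorname{Var}[G_N(b')-G_N(b)]\le(b'-b)\,[q_N(b')-q_N(b)] . \tag{15}$$

Let $D_N(b)=G_N(b)-G_N(b+1)$ and $a_N=\mathbb ED_N=\int_b^{b+1}q_N$. Then (15) says that $a_N'\ge\operatorname{Var}D_N$.

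By Lemma 3, on any bounded interval there is an $M$ such that $\mathbb P(D_N(b)\le M)\ge1/2$ for all $b$ in the interval and all large $N$. Hence $a_N'\ge\frac12(a_N-M)^2$ whenever $a_N\ge M$. If $a_N(b)$ exceeded $M+2$, then $a_N$ would become infinite before $b+1$, which is impossible. Since $0<q_N\le a_N$, the $q_N$ are locally bounded, uniformly in $N$.

By (15), the $G_N(b)$ are then bounded in $L^2$. So $G(b)\in L^2$ and $\mathbb EG_N\to\mathbb EG$. For any $b_*$ and all $b\ge b_*$, Lemma 2 gives

$$\chi_2\le\zeta(b)\le\max\Big\{\chi_1,\int_{b_*-1}^{b_*}\zeta\Big\},$$

and both bounds are in $L^2$. By dominated convergence, $\mathbb E\zeta$ and $\operatorname{Var}\zeta$ are continuous, $\mathbb EG$ is continuously differentiable, and $\mathbb E\zeta(b)\to\mathbb E\chi_1$ as $b\to\infty$. The functions $\mathbb EG_N$ are concave by Lemma 1, so their derivatives converge locally uniformly:

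$$q_N(b)\to q(b)=\tfrac12\big[b^2-\mathbb E\zeta(b)\big]. \tag{16}$$

Now let $N\to\infty$ in (15), divide by $(b'-b)^2$, and let $b'\downarrow b$. The lower right derivative of the nondecreasing function $q$ is at least $\frac14\operatorname{Var}\zeta(b)$. Consequently

$$q(b')-q(b)\ge\tfrac14\int_b^{b'}\operatorname{Var}\zeta(t)\,dt . \tag{17}$$

The integrand is strictly positive, because $\zeta\ge\chi_2$ and $\chi_2$ is unbounded above. So $q$ is strictly increasing. Being nonnegative, it is also strictly positive.

Next we need $e_\infty$. For $\beta\le1$ it equals $-\beta/2$. For $\beta>1$ it equals $-\frac\beta2(1-\int t^2d\mu)$, where $\mu$ is the Parisi measure [16]. The support of $\mu$ is an interval $[0,t_*]$ with $t_*>0$ [17].

Let $m_t$ and $c_t\in(0,1]$ be the first and second space derivatives of the solution of the Parisi equation along its optimal diffusion. We use their standard properties [16]:

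- $m_0=0$ and $dm_t=\beta c_t\,dB_t$, with $B_t$ a Brownian motion.
- $c_0$ is deterministic, and $c_t$ has drift $-\beta^2\mu([0,t])c_t^2$.
- $c_{t_*}=1-m_{t_*}^2$, and $\mathbb Em_t^2=t$ on the support.

Differentiating the last identity gives $\beta^2\mathbb Ec_t^2=1$ on $[0,t_*]$. In particular $c_0=1/\beta$. Integrating the drift gives $1-t_*=1/\beta-\int_0^{t_*}\mu([0,t])\,dt$, that is, $\int t\,d\mu=1-1/\beta$.

At $t=t_*$ we get $\beta^{-2}=1-2t_*+\mathbb Em_{t_*}^4$. The last term is at most $t_*$, and by Itô's formula it is also at most $3\beta^2t_*^2$. So $t_*=\beta-1+O((\beta-1)^2)$. Since

$$(1-1/\beta)^2\le\int t^2d\mu\le t_*(1-1/\beta),$$

we conclude that $N^{2/3}(e_\infty+\beta/2)\to\frac12\max(b,0)^2$, locally uniformly.

Together with (9) and (16), this proves the convergence in (i), with $\Phi=q-\frac12\max(b,0)^2$. Equation (17) shows that $\Phi$ is strictly increasing for $b\le0$. The same holds for small $b>0$, because $\frac14\operatorname{Var}\zeta(b)>b$ there. This completes (i).

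At a given temperature, doubling $N$ multiplies $b$ by $2^{1/3}$. This gives (7), and the signs of $X-2/3$ follow from (i).

Above the window we use Talagrand's theorem [18]: if $N^{1/3}(1-\beta_N)\to\infty$, then $N(1-\beta_N^2)\,\mathbb E\langle R^2\rangle\to1$. By (9), $x_N\to1$ along every such sequence. Hence, for a sufficiently large constant $K$ and all large $N$, we have $x_N>0.9$ whenever $b\le-K$. The assertion about the crossing follows, which proves (ii).

For (iii), let $b_0\in(0,\infty]$ be the first zero of $\Phi$, with $b_0=\infty$ if there is none, and put $b_1=2^{-1/3}b_0$. The function $X$ is continuous on $(-\infty,b_1)$. As $b\uparrow b_1$, it tends to $+\infty$ if $b_0$ is finite, and to $2/3$ otherwise.

By (ii), its infimum $x_{\min}$ is therefore below $2/3$ and is attained on a compact subset of $(0,b_1)$. Let $b_-$ and $b_+$ be the extreme points of this set, and take any $B\in(b_+,b_1)$. Uniform convergence on $[-K,B]$ and the bound for $b\le-K$ give (8). ∎

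We now turn to the gauge glass. A twist $\omega\in(\mathbb R/2\pi\mathbb Z)^d$ adds $\omega_\mu/L$ to $A_{ij}$ on every bond in direction $\mu$. Let $F(\omega)$ be the free energy of the twisted sample, or its ground-state energy if $T=0$. Let $\omega^0$ be a minimizer of $F$. The defect energies of Ref. [8] are

$$\Delta_{\rm BT}(\alpha)=\mathbb E[F(\omega^0+\alpha)-F(\omega^0)],\qquad \Delta_{\rm RT}(\alpha)=\mathbb E|F(\alpha)-F(0)|, \tag{18}$$

with $\alpha=(\pi,0,\dots,0)$. We allow any $\alpha$, and a bar denotes the uniform average over $\alpha$. The exponent of a quantity $\Delta$ means $\limsup_{L\to\infty}\ln\Delta/\ln L$.

**Theorem 2.** Let $\varphi(\sigma)=40\,d\,\sigma\log_2(2+L^{d-1}/\sigma)$, with $\varphi(0)=0$. For all $d$, all $L\ge3$, all $T\ge0$ and all $\alpha$,

$$\Delta_{\rm BT}(\alpha)\le\mathbb E\max_\omega|F(\omega+\alpha)-F(\omega)|\le\varphi\big(\Delta_{\rm RT}(\alpha)+T\big). \tag{19}$$

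Moreover,

$$\tfrac12\max_\alpha\Delta_{\rm RT}(\alpha)\le\mathbb E[F(0)-F(\omega^0)]=\overline{\Delta}_{\rm BT}\le\varphi\big(\overline{\Delta}_{\rm RT}+T\big). \tag{20}$$

In particular, at $T=0$ we have $\theta_{\rm BT}\le\theta_{\rm RT}$ for every $\alpha$, and the two angle-averaged energies have the same exponent.

The difficulty is that a sample might have a narrow, deep minimum in $\omega$ that a random twist misses. We exclude this by showing that twist energies have exponential tails on the scale of their own mean. The passage from log-concavity to such tails is the classical argument of Borell [19].

Let $\mathcal K$ be the space of divergence-free bond fields, and let $K$ be the orthogonal projection of $A$ onto it. The projection of the bond fields with values in $2\pi\mathbb Z$ is a full-rank lattice $\Lambda\subset\mathcal K$. Integrating out the angles in (4) gives, up to an additive constant,

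$$F(K)=-T\ln Z(K),\qquad Z(K)=\sum_{u\in\Lambda}e^{-|K-u|^2/2T}. \tag{21}$$

The variable $K$ is uniform on the torus $\mathcal K/\Lambda$. A twist translates $K$ by a fixed vector, and so preserves its law.

**Lemma 4.** For $h\in\mathcal K$, let $D=F(K+h)-F(K)$ and $\sigma=\mathbb E|D|+T$. If $\sigma>0$, then

$$\mathbb P(|D|>t)\le4\cdot2^{-t/(4\sigma)}\qquad\text{for all }t\ge0 .$$

*Proof.* Suppose first that $T>0$. Let $\xi$ be an independent exponential variable of mean one, and put

$$p(t)=\mathbb P(D+T\xi>t)=\mathbb E\,\frac{Z(K)}{\max\{Z(K),\,e^{t/T}Z(K+h)\}} .$$

The denominator is $\Lambda$-periodic. Unfolding the sum in the numerator gives

$$p(t)=\frac1{\operatorname{vol}(\mathcal K/\Lambda)}\int_{\mathcal K}\frac{dK}{e^{|K|^2/2T}\max\{Z(K),\,e^{t/T}Z(K+h)\}} .$$

Both $e^{|K|^2/2T}Z(K)$ and $e^{|K|^2/2T}Z(K+h)$ are sums of exponentials of affine functions of $K$. They are therefore log-convex. So the integrand is jointly log-concave in $(K,t)$, and $p$ is log-concave by Prékopa's theorem [19].

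Since $F$ is even, the map $K\mapsto-K-h$ reverses the sign of $D$. It also preserves the law of $K$. Hence $D$ is symmetric and $p(0)\ge1/2$. Markov's inequality gives $p(4\sigma)\le1/4$. By log-concavity,

$$p(4\sigma s)\le p(0)\,[p(4\sigma)/p(0)]^s\le2^{-s},\qquad s\ge1 .$$

As $\mathbb P(|D|>t)\le2p(t)$, this proves the bound for $t\ge4\sigma$. For smaller $t$ it is trivial.

At fixed $L$, the function (21) converges uniformly to the ground-state energy as $T\downarrow0$. The case $T=0$ follows by Fatou's lemma. ∎

*Proof of Theorem 2.* Let $\sigma=\Delta_{\rm RT}(\alpha)+T$. If $\sigma=0$, then $F(\omega+\alpha)-F(\omega)$ vanishes identically by continuity, and (19) is trivial. We therefore assume $\sigma>0$.

For each fixed $\omega$, the variable $F(\omega+\alpha)-F(\omega)$ has the same law as at $\omega=0$. Lemma 4 and a union bound show that the mean of its largest absolute value over any $M$ fixed twists is at most

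$$\int_0^\infty\min\{1,\,4M\,2^{-t/(4\sigma)}\}\,dt\le4\sigma(\log_2M+4). \tag{22}$$

As a function of a single variable $A_{ij}$, the free energy is $2\pi$-periodic, and $F-A_{ij}^2/2$ is concave. If $I$ is the slope of $F$ at a point, comparison with the points at distance $\pm2\pi$ gives $0\le\pm2\pi I+2\pi^2$. Thus $|I|\le\pi$. It follows that $F$ is Lipschitz in each $\omega_\mu$, with constant $\pi L^{d-1}$.

Take a regular grid of twists with $k=\lceil L^{d-1}/\sigma\rceil$ points in each direction. Replacing $\omega$ by the nearest grid point changes $F(\omega+\alpha)-F(\omega)$ by at most

$$2\pi^2dL^{d-1}/k\le2\pi^2d\,\sigma .$$

Adding this to (22), with $M=k^d$, gives at most $\varphi(\sigma)$. This proves (19).

Since $\mathbb EF(\omega)$ does not depend on $\omega$, averaging the first definition in (18) over $\alpha$ gives the equality in (20). The lower bound in (20) follows from

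$$|F(\alpha)-F(0)|\le[F(\alpha)-F(\omega^0)]+[F(0)-F(\omega^0)].$$

The upper bound follows from (19) and Jensen's inequality, because $\varphi$ is concave. Finally, $\varphi$ is increasing and $\varphi(L^\theta)=O(L^\theta\ln L)$ for every real $\theta$. This gives the statements about exponents. ∎

At $T=0$, the middle term of (20) is $L^d$ times the difference between the energies per spin with periodic and with best-twist boundary conditions. The part of the size correction (1) that a twist can remove therefore has exactly the angle-averaged random-twist exponent. Also, if $\theta_{\rm BT}$ does not depend on $\alpha$, as Ref. [8] assumes for twists along an axis, then (19) and (20) force $\theta_{\rm RT}=\theta_{\rm BT}$ at every nonzero angle, provided the scaling is uniform in $\alpha$. The values $0.31$ and $0.05$, obtained for $L\le7$, cannot both be asymptotic.

In conclusion, the dip of the effective exponent in the SK model is a critical finite-size effect. Its minimum lies below $T_c$, stays strictly below $2/3$, and approaches $T_c$ as $N^{-1/3}$. The crossing $x_N=2/3$ locates $T_c$ more accurately, to within $o(N^{-1/3})$. For $N\approx100$, where $N^{-1/3}\approx0.2$, the shift $T_c-T_{\min}\approx0.15$ reported in Ref. [1] has the sign and the order of magnitude given by (8). In the Villain gauge glass, choosing the best twist cannot raise the stiffness exponent, so a size correction with exponent $\theta_{\rm RT}$ cannot be asymptotically smaller, by a power of $L$, than the best-twist energy.

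Several points remain open. Theorem 1 does not control $x_N$ at fixed $T<T_c$. We have not excluded a zero of $\Phi$ at intermediate $b>0$; if there is none, $B$ can be taken arbitrarily large. Theorem 2 uses the piecewise parabolic potential and does not cover the cosine potential simulated in Ref. [1]. It also does not determine $\theta_E$ itself.

---

[1] H. G. Katzgraber and I. A. Campbell, *Size dependence of the internal energy in Ising and vector spin glasses*, arXiv:cond-mat/0309278.

[2] J.-P. Bouchaud, F. Krzakala, and O. C. Martin, Phys. Rev. B **68**, 224404 (2003).

[3] G. Parisi, F. Ritort, and F. Slanina, J. Phys. A **26**, 247 (1993).

[4] H. Du and B. Huang, arXiv:2607.02172 and arXiv:2608.08752.

[5] Y. Cheng, S.-H. Liu, Q.-M. Shao, and J.-Y. Xu, arXiv:2609.07446.

[6] P. M. Aronow and P. Lopatto, arXiv:2609.09103.

[7] A. Billoire, arXiv:cond-mat/0512050 and arXiv:0709.1552; see also T. Aspelmeier, A. Billoire, E. Marinari, and M. A. Moore, arXiv:0711.3445.

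[8] N. Akino and J. M. Kosterlitz, arXiv:cond-mat/0203299, Secs. II and III; J. M. Kosterlitz and N. Akino, arXiv:cond-mat/9806346.

[9] B. Landon and P. Sosoe, *Fluctuations of the overlap at low temperature in the 2-spin spherical SK model*, Ann. Inst. H. Poincaré Probab. Stat. **58** (2022), Theorem 6.1.

[10] J. Boursier and J.-C. Mourrat, arXiv:2610.18350; *The local overlap law for the Edwards-Anderson model in high dimension*, arXiv:2612.47098, and references therein; see also Ref. [6]. For the gauge transformation, see H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981).

[11] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Theorem 4.1.

[12] C. A. Tracy and H. Widom, Commun. Math. Phys. **177**, 727 (1996); J. Ramírez, B. Rider, and B. Virág, J. Amer. Math. Soc. **24**, 919 (2011); P. J. Forrester and E. M. Rains, in *Random Matrix Models and Their Applications* (Cambridge University Press, 2001).

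[13] P. Bourgade, K. Mody, and M. Pain, arXiv:2103.06841, Theorem 1.1 and Remark 1.3.

[14] M. Yamazato, Ann. Probab. **6**, 523 (1978).

[15] M. Aizenman, J. L. Lebowitz, and D. Ruelle, Commun. Math. Phys. **112**, 3 (1987).

[16] M. Talagrand, J. Funct. Anal. **231**, 269 (2006); A. Auffinger and W.-K. Chen, arXiv:1303.3573; A. Jagannath and I. Tobasco, Probab. Theory Relat. Fields **167**, 615 (2017).

[17] Y. Zhou, arXiv:2504.00269, for $\beta$ near $1$; P. Lopatto, arXiv:2607.11756, for all $\beta>1$.

[18] M. Talagrand, *Mean Field Models for Spin Glasses*, Vol. II (Springer, 2011), Theorem 11.7.1.

[19] C. Borell, Ark. Mat. **12**, 239 (1974); A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
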